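# The edge-transitive abelian covers of the Möbius–Kantor graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the edge-transitive regular covers of the Möbius–Kantor graph with arbitrary finite abelian covering group. We determine the full automorphism group of each covering graph, decide which covering graphs are isomorphic, and count them in every degree. Semisymmetric covers by abelian 2-groups exist, although none is elementary abelian. The smallest have degree 128. We also prove that, for nilpotent covering groups, every isomorphism between edge-transitive covers preserves fibres.

## 1. Introduction

Let $X=\mathrm{GP}(8,3)$ be the Möbius–Kantor graph. A *cover* is a regular covering projection $Y\to X$ with $Y$ finite and connected. Its *degree* is the order of its covering group $N$. The cover is *edge-transitive* if some edge-transitive subgroup of $\operatorname{Aut}X$ lifts. It is *semisymmetric* if, in addition, no vertex-transitive subgroup lifts. A regular *graph* is semisymmetric if it is edge- but not vertex-transitive.

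### Previous results

Malnič, Marušič, Miklavič and Potočnik [1] found the edge-transitive elementary abelian $p$-covers of $X$, and classified the *minimal* semisymmetric ones up to isomorphism of projections. There are none for $p=2$. For odd $p$ there are $\frac14\big(p-(\frac{-1}{p})\big)$, and one more if $p\equiv1,19\pmod{24}$.

Feng and Zhou [2] proved that these covering graphs are semisymmetric. Zhou and Feng [3] classified the edge-transitive cyclic covers of $X$. Hujdurović, Potočnik and Verret [4] constructed a 2-arc-transitive $(\mathbb Z/n)^4$-cover for each $n$. A theorem of Wang, Huang and Yang [5] gives $N\trianglelefteq\operatorname{Aut}Y$ when $|N|=p^2$ for a prime $p>16$.

Arc-transitive covers with general abelian groups were classified for $K_4$, $K_{3,3}$, the cube, the Petersen graph and the Heawood graph by Conder and Ma [6]; see also [7]. To my knowledge, no classification for general abelian groups was known for $X$.

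### New results

We remove the hypotheses "minimal" and "elementary" from [1], include the arc-transitive covers, and classify graphs rather than projections. The passage from projections to graphs holds even for nilpotent groups.

**Theorem 1.** *Let $Y\to X$ and $Y'\to X$ be edge-transitive covers with nilpotent covering groups $N$ and $N'$. Every graph isomorphism $Y\to Y'$ conjugates $N$ to $N'$, and so induces an automorphism of $X$. In particular, $N\trianglelefteq\operatorname{Aut}Y$, and $\operatorname{Aut}Y/N$ is the largest subgroup of $\operatorname{Aut}X$ that lifts.*

Thus such a cover is semisymmetric exactly when its covering graph is. Theorem 1 fails for solvable covering groups (Section 3).

Let $D$ be the algebra of rational Hamilton quaternions and $\mathcal H$ the Hurwitz order. Put
$$\theta=i+j+k,\qquad \omega=-\tfrac12(1+\theta),\qquad \Pi=j-k,\qquad q^*=\Pi q\Pi^{-1}.$$
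Write $[P]=1$ if the statement $P$ holds and $[P]=0$ otherwise. On $\mathbb F_4$, write $\bar d=d^2$.

**Definition.** Let $\delta=(a,b,c,\varepsilon;d,e,f)$, with integers $a,b,c\ge0$, $\varepsilon\in\{-1,0,1\}$ and $d,e,f\in\mathbb F_4$. We call $\delta$ *admissible* if
$$\varepsilon=-1\Rightarrow d=0,\qquad \varepsilon=1\Rightarrow e=0,\tag{1}$$
and one of the following holds, where $\eta=[a=1]+[b=1]e\in\mathbb F_4$:

* **(I)** $b=c=0$, $d=1$, $e=[a=0]$, $f=[a=1]$;
* **(II)** $a,b\ge1$, $c=0$, $d=0$, $f=\eta$;
* **(III)** $a,b\ge1$, $c=1$, $e\bar d=\eta$;
* **(IV)** $a,b\ge1$, $c\ge2$, $\eta=0$.

**Theorem 2.** *The equivalence classes of edge-transitive abelian covers of $X$ are in explicit bijection with the quadruples $(\mathfrak a,n,\mathfrak q,\delta)$, where*

* *$\mathfrak a$ is an ideal of odd index in $\mathbb Z[\omega]$,*
* *$n$ is an odd positive integer,*
* *$\mathfrak q$ is a left ideal of odd index in $\mathcal H$,*
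* *$\delta$ is admissible.*

*The covering group is*
$$N\cong\mathbb Z[\omega]/\mathfrak a\times(\mathbb Z/n)^3\times\mathcal H/\mathfrak q\times N_\delta,\qquad |N_\delta|=2^{2a+3b+2c+\varepsilon}.$$
*Let the Klein group $V=\{1,\tau,\rho,\sigma=\tau\rho\}$ fix $n,a,b,c,\varepsilon$ and act on the other parameters by*
$$\begin{aligned}\tau(\mathfrak a,\mathfrak q,d,e,f)&=(\mathfrak a,\ \mathfrak qi,\ d,\ e,\ f+e(d+\bar d)),\\ \rho(\mathfrak a,\mathfrak q,d,e,f)&=(\bar{\mathfrak a},\ \mathfrak q^*,\ \bar d,\ \bar e,\ \bar f).\end{aligned}$$
*Two covering graphs are isomorphic if and only if their quadruples lie in the same $V$-orbit. The stabiliser of the quadruple determines the symmetry of the covering graph $Y$:*

| Stabiliser | The graph $Y$ | Order of $\operatorname{Aut}Y/N$ |
|---|---|---|
| $1$ | semisymmetric, edge-regular | 24 |
| $\langle\sigma\rangle$ | semisymmetric, vertex stabilisers $S_3$ | 48 |
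| $\langle\tau\rangle$ or $\langle\rho\rangle$ | arc-regular | 48 |
| $V$ | 2-arc-regular | 96 |

To state the enumeration, define
$$P_r(t)=1-t^2+rt^4+rt^5+r(r-2)t^7+r^2t^9+r^2t^{10}-r^2t^{12}+r^3t^{14},$$
$$F_r=\frac{P_r(t)}{(1-t^2)^2(1-t^3)},\qquad \Phi=\frac{2t^7}{1-t^3}+\frac{2t^9}{1-t^2}+\frac{6t^{14}}{(1-t^2)^2(1-t^3)}.$$
Let $\zeta_{-3},\zeta_{-4},\zeta_{-8}$ be the Dedekind zeta functions of the quadratic fields with these discriminants. A superscript $\circ$ removes the Euler factor at 2. With $t=2^{-s}$, put
$$\begin{aligned}
Z_1&=F_4\,\zeta^\circ(3s)\,\zeta^\circ_{-3}(s)\,\zeta^\circ(2s)\zeta^\circ(2s-1),\\
Z_\tau&=(F_4-4\Phi)\,\zeta^\circ(3s)\,\zeta^\circ_{-3}(s)\,\zeta^\circ_{-4}(2s),\\
Z_\rho=Z_\sigma&=F_2\,\zeta^\circ(3s)\,(1+3^{-s})\zeta^\circ(2s)\,\zeta^\circ_{-8}(2s),\\
Z_V&=F_2\,\zeta^\circ(3s)\,(1+3^{-s})\zeta^\circ(2s)\,\zeta^\circ(4s).
\end{aligned}$$

**Theorem 3.** *Count the graphs of Theorem 2 up to isomorphism, with weight $|N|^{-s}$. The Dirichlet series for the stabilisers $V$, $\langle g\rangle$ with $g\ne1$, and $1$ are, respectively,*
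$$Z_V,\qquad \tfrac12(Z_g-Z_V),\qquad \tfrac14(Z_1-Z_\tau-Z_\rho-Z_\sigma+2Z_V).$$
*If $s_\nu$ is the number of semisymmetric ones of degree $\nu$, then*
$$\sum_\nu s_\nu\nu^{-s}=\tfrac14(Z_1-Z_\tau),\qquad \sum_{\nu\le B}s_\nu=\frac{79\pi^3\zeta(3)}{18432\sqrt3}\,B\log B+O(B).$$
*Only $O(B)$ of the graphs of degree at most $B$ have nontrivial stabiliser. Hence almost all are semisymmetric and edge-regular.*

**Corollary 4.** *A semisymmetric abelian cover of degree $2^m$ exists if and only if $m$ lies in*
$$\Sigma=\{7,9,10,11\}\cup\{m:m\ge13\}.$$
*For $m=7$ there are exactly two covering graphs, both with $N\cong(\mathbb Z/8)^2\times\mathbb Z/2$.*

*In general, the degrees of semisymmetric abelian covers are exactly the numbers $2^m\ell n^3r^2$, where $\ell,n,r$ are odd positive integers, $\ell$ is a norm from $\mathbb Z[\omega]$, and either $m\in\Sigma$, or $r>1$ and $m\neq1$.*

Working with homology modules follows [6, 7, 8], and the series $Z_1$ is a zeta function in the sense of Solomon [9]. Theorem 1 uses a theorem of Guralnick [10], which depends on the classification of finite simple groups. The calculations below can be checked by hand.

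## 2. The base graph and its homology

By [1, §3], $\operatorname{Aut}X$ has order 96 and has a unique minimal edge-transitive subgroup $H$. This subgroup is normal, is regular on edges, and is isomorphic to $Q_8\rtimes C_3=\mathrm{SL}_2(3)$.

Identify $H$ with $\mathcal H^\times$. Put $Q=\{\pm1,\pm i,\pm j,\pm k\}$, $x=\omega$ and $y=i\omega i^{-1}$. Adjacent vertices have distinct stabilisers of order 3, and $H$ is 2-transitive on its four subgroups of order 3. We may therefore take $H$ as the edge set of $X$, with the edge $h$ directed from the vertex $h\langle x\rangle$ to the vertex $h\langle y\rangle$.

Conjugation by $\Pi$ inverts $x$ and $y$. Hence $\sigma:h\mapsto h^*$ is an automorphism of $X$ outside $H$ that preserves both parts of the bipartition. The automorphism $\tau:h\mapsto hi^{-1}$ interchanges the parts. With $\rho=\tau\sigma$, we get
$$\operatorname{Aut}X/H=V=\{1,\sigma,\tau,\rho\}.$$

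The part-preserving subgroup is $H^+=H\langle\sigma\rangle$, and $H^+/Q\cong S_3$. The normal subgroups of $H$ are $1,\{\pm1\},Q,H$. Those of $H^+$ are these four and $H^+$ itself.

By standard covering theory, abelian covers correspond, up to equivalence, to finite-index subgroups $M\le H_1(X,\mathbb Z)$, and the covering group is the quotient by $M$. An automorphism of $X$ lifts exactly when it preserves $M$. Two projections are isomorphic exactly when their subgroups lie in one $\operatorname{Aut}X$-orbit. So we must find the finite-index $H$-submodules of $H_1(X,\mathbb Z)$.

Let $K=\mathbb Q(\omega)$, let $D_0$ be the space of pure quaternions, and let $\chi:H\to\langle\omega\rangle$ be the homomorphism with $\chi(x)=\chi(y)=\omega$. Define
$$W=K\oplus D_0\oplus D,\qquad h(\alpha,w,q)=(\chi(h)\alpha,\ hwh^{-1},\ hq).$$
The summands are simple $\mathbb QH$-modules of dimensions 2, 3 and 4.

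**Lemma 5.** *The module $H_1(X,\mathbb Z)$ is isomorphic to $L=\mathbb ZH\cdot(1,\Pi,1)\subset W$. Under this isomorphism,*
$$\tau(\alpha,w,q)=(-\alpha,w,qi),\qquad \rho(\alpha,w,q)=(\bar\alpha,w^*,q^*).\tag{2}$$

*Proof.* The group $\pi_1(X)$ is the kernel of $\langle x\rangle*\langle y\rangle\to H$. The standard presentation $\mathrm{SL}_2(3)=\langle x,y\mid x^3=y^3=1,\ xyx=yxy\rangle$ therefore shows that $H_1(X,\mathbb Z)$ is generated as an $H$-module by the hexagon
$$z=1-x-y+xy+yx-xyx.$$
This is a formal sum in the module $\mathbb ZH$ of 1-chains. Define an $H$-homomorphism $\Psi:\mathbb ZH\to W$ by
$$\Psi(h)=\Big(\frac{\chi(h)}{2\theta},\ \frac{h\Pi h^{-1}}4,\ \frac{h(1-i)}6\Big).$$
We have the following values.

| $h$ | $\chi(h)$ | $h\Pi h^{-1}$ | $h$ as a quaternion |
|---|---|---|---|
| $1$ | $1$ | $j-k$ | $1$ |
| $x$ | $\omega$ | $k-i$ | $-(1+i+j+k)/2$ |
| $y$ | $\omega$ | $i+k$ | $-(1+i-j-k)/2$ |
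| $xy$ | $\bar\omega$ | $i+j$ | $(1+i+j-k)/2$ |
| $yx$ | $\bar\omega$ | $j-i$ | $(1+i-j+k)/2$ |
| $xyx$ | $1$ | $k-j$ | $-i$ |

With the signs of $z$, the columns sum to $2\theta$, $4\Pi$ and $3(1+i)$. Thus $\Psi(z)=(1,\Pi,1)$. This vector has a nonzero component in each of three nonisomorphic simple modules, so $L$ has rank 9. Since $H_1(X,\mathbb Z)$ has rank $24-16+1=9$, the map $\Psi$ takes it isomorphically onto $L$.

On chains, $\sigma$ sends $h$ to $h^*$, and $\tau$ sends $h$ to minus the edge $hi^{-1}$. Substituting in $\Psi$ gives $\sigma(\alpha,w,q)=(-\bar\alpha,w^*,-q^*i)$ and the stated formula for $\tau$. Composing gives the formula for $\rho$. ∎

The proof also supplies voltages. Give the directed edge $h$ the voltage $\Psi(h)+M\in\Psi(\mathbb ZH)/M$. Any component of the derived graph is the cover belonging to $M\le L$.

## 3. Proof of Theorem 1

Let $Y\to X$ be edge-transitive with $N$ nilpotent, and let $G$ be the lift of $H$. Then $G$ is regular on the edges of $Y$. Choose an edge $uv$ over the edge $1$, and let $\tilde x,\tilde y$ be the lifts of $x,y$ that fix $u,v$ respectively. They have order 3, and they generate $G$ because $Y$ is connected.

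An automorphism of odd order of a connected cubic graph that fixes an edge is trivial. So edge stabilisers are 2-groups, and $|\operatorname{Aut}Y:G|$ is a power of 2. Let $\operatorname{Aut}^+Y$ be the part-preserving subgroup.

**Lemma 6.** *$N$ is the only nilpotent normal subgroup of $G$ with quotient isomorphic to $H$.*

*Proof.* Let $\pi:G\to H$ be the projection, and let $\pi':G\to H$ be an epimorphism with nilpotent kernel. Then $\pi(\ker\pi')$ is nilpotent and normal in $H$, so it lies in $Q$. Hence $\pi'$ maps $\pi^{-1}(Q)$ to a normal subgroup of index 3, which must be $Q$.

Thus $\pi'(\tilde x)$ and $\pi'(\tilde y)$ lie in the same coset of $Q$. They generate $H$, so they are distinct elements of order 3. The group $\operatorname{Aut}H$ is transitive on such ordered pairs: $H$ is 2-transitive on the four elements of order 3 in each nontrivial coset of $Q$, and $\sigma$ interchanges these two cosets. So $\pi'$ and $\pi$ differ by an automorphism of $H$, and $\ker\pi'=N$. ∎

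For $G\le A\le\operatorname{Aut}^+Y$, call a homomorphism $A\to S_3$ *good* if it is nontrivial on both $\tilde x$ and $\tilde y$.

**Lemma 7.** *If $A$ has a good homomorphism $\gamma$, then $|A:G|\le2$.*

*Proof.* The group $A_{uv}$ is a Sylow 2-subgroup of index 3 in each of $A_u$ and $A_v$. The groups $A_u\cap\ker\gamma$ and $A_v\cap\ker\gamma$ are normal 2-subgroups of these stabilisers. So both equal $A_{uv}\cap\ker\gamma$.

This subgroup is normal in the edge-transitive group $\langle A_u,A_v\rangle=A$ and fixes an edge, so it is trivial. Thus $A_u$ embeds in $S_3$, and $|A:G|=|A_{uv}|\le2$. ∎

We use the following case of Guralnick's theorem [10, Theorem 1].

> If a nonabelian finite simple group $T$ has a proper subgroup $S$ of index $2^a$, then $a\ge3$, and either $(T,S)\cong(A_{2^a},A_{2^a-1})$, or $T\cong\mathrm{PSL}_2(q)$ with $q=2^a-1$ and $S$ is a point stabiliser on the projective line.

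In the second case, $S$ is a non-nilpotent group of odd order $q(q-1)/2$.

**Lemma 8.** *$G$ is normal in $\operatorname{Aut}^+Y$.*

*Proof.* Let $J$ be the normaliser of $G$ in $\operatorname{Aut}^+Y$. By Lemma 6, $J$ normalises $N$, so $\bar J=J/N$ is $H$ or $H^+$. In particular, $J$ is solvable. Also $G$ is characteristic in $J$, being generated by the elements of order 3 of $J$.

Suppose that $J\ne\operatorname{Aut}^+Y$, and choose $A\le\operatorname{Aut}^+Y$ containing $J$ as a maximal subgroup. Then $J$ is not normal in $A$, so $|A:J|$ is a power of 2 that is at least 4. We construct a good homomorphism on $A$, contradicting Lemma 7.

Let $C$ be the core of $J$ in $A$, and put $\bar C=CN/N\trianglelefteq\bar J$. The natural map $\gamma:J\to\bar J/Q\le S_3$ is good. Put $E=C\cap\ker\gamma$.

We claim that $E\trianglelefteq A$. The group $E\cap N$ is nilpotent and $E/(E\cap N)$ is a 2-group, so $E$ has a normal Sylow 3-subgroup. For $g\in A$, the image of $E^g$ in $\bar C$ is therefore a normal subgroup with a normal Sylow 3-subgroup. By the list of normal subgroups in Section 2, this image lies in $Q$. Hence $E^g\le E$, as claimed.

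If $C/E\cong S_3$, conjugation gives a good homomorphism $A\to\operatorname{Aut}(C/E)\cong S_3$. So assume that $|C/E|$ is 1 or 3. Let $R/C$ be a minimal normal subgroup of $A/C$. Then $A=RJ$.

*Case 1: $R/C$ is abelian.* It then acts regularly on the cosets of $J$. So $R\cap J=C$, and $R/C$ is a 2-group of order at least 4.

The centraliser of $C/E$ in $R$ contains $C$, is normal in $A$, and has index at most 2 in $R$. By minimality, it is $R$. Therefore $R/E=C/E\times R_0/E$, where $R_0/E$ is the Sylow 2-subgroup of $R/E$. Now $R_0\trianglelefteq A$, $A=R_0J$ and $R_0\cap J=E$. Hence $A/R_0\cong J/E$, and $\gamma$ extends to a good homomorphism on $A$.

*Case 2: $R/C$ is nonabelian.* Let $T$ be a simple factor of $R/C$, and put $S=T\cap(J/C)$. Since $T$ is subnormal in $A/C$, the index $|T:S|$ divides $|A:J|$. Since $S$ is solvable, Guralnick's theorem gives $T\cong\mathrm{PSL}_2(q)$ with $q\equiv7\pmod8$, and $S$ is non-nilpotent of odd order divisible by $q$.

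The group $S$ is subnormal in $J/C$ and is not contained in the nilpotent group $NC/C$. Its image in $\bar J/\bar C$ is thus a subnormal Sylow subgroup of order 3, and hence is normal. By the list in Section 2, this forces $\bar C=Q$.

Let $p$ be the prime dividing $q$. Then $p\ge5$, so the Sylow $p$-subgroup $P$ of $N$ is a normal Sylow subgroup of $J$. In particular, $PC/C$ meets $S$ nontrivially. As $[P,C]\le P\cap C$ has odd order, $P$ acts trivially on $\operatorname{Hom}(C,\mathbb F_2)$. The kernel of the action of $A/C$ on this space therefore meets $R/C$ nontrivially, and so contains it.

It follows that $A=RJ$ preserves the $J$-invariant subspace
$$\operatorname{Hom}(C/(C\cap N),\mathbb F_2)=\operatorname{Hom}(Q,\mathbb F_2)\cong\mathbb F_2^2.$$
Both $\tilde x$ and $\tilde y$ act nontrivially on it. This gives a good homomorphism $A\to\mathrm{GL}_2(2)\cong S_3$. ∎

Now $G\trianglelefteq\operatorname{Aut}^+Y\trianglelefteq\operatorname{Aut}Y$, and both indices are powers of 2. So $G$ is the subgroup generated by all elements of order 3 in $\operatorname{Aut}Y$. An isomorphism $Y\to Y'$ therefore conjugates $G$ to the lift of $H$ to $Y'$. By Lemma 6, it conjugates $N$ to $N'$. This proves Theorem 1. ∎

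**Solvability does not suffice.** The elements $(x,x)$ and $(y,y^{-1})$ generate $H\times H$. Indeed, every nontrivial quotient of $H$ maps onto $C_3$, so by Goursat's lemma a proper subdirect product lies in one of the two subgroups $\{(h,h'):\chi(h)=\chi(h')^{\pm1}\}$. Neither contains both elements.

The resulting coset graph is an edge-transitive cover of $X$ with $N=1\times H$. Interchanging the factors fixes the first generator and inverts the second. This gives a graph automorphism that does not normalise $N$.

## 4. Odd primes

A finite-index submodule $M\le L$ is the same as a family of finite-index submodules $M_p\le L_p=L\otimes\mathbb Z_p$, with $M_p=L_p$ for almost all $p$. Moreover, $L/M\cong\prod_pL_p/M_p$.

Let $p$ be odd. Averaging over $Q$ projects $W$ onto $K$, and averaging over $\{\pm1\}$ projects $W$ onto $K\oplus D_0$. Both operators lie in $\mathbb Z_pH$, so every submodule splits along the three summands. The $H$-conjugates of $\Pi$ are $\pm i\pm j$, $\pm j\pm k$ and $\pm k\pm i$. Hence
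$$L_p=(\mathbb Z[\omega]\otimes\mathbb Z_p)\oplus(\mathbb Z_pi+\mathbb Z_pj+\mathbb Z_pk)\oplus\mathcal H_p.$$

The submodules of the first summand are its ideals, and those of the third are its left ideals. On the second summand, $Q$ spans the diagonal matrices and $x$ permutes the coordinates cyclically. So $\mathbb Z_pH$ acts there as the full matrix ring, and the finite-index submodules are the multiples by powers of $p$.

The families $(M_p)_{p\ne2}$ are therefore parametrised by the triples $(\mathfrak a,n,\mathfrak q)$, through
$$M_p=\big(\mathfrak a\oplus n(\mathbb Zi+\mathbb Zj+\mathbb Zk)\oplus\mathfrak q\big)\otimes\mathbb Z_p .$$
This gives the odd part of $N$ in Theorem 2, and (2) gives the action of $V$ on the triples.

## 5. The prime 2

Let $K_2=K\otimes\mathbb Q_2$ and $O=\mathbb Z_2[\omega]$. The ring $O$ is a discrete valuation ring with uniformiser 2 and residue field $\mathbb F_4$. We represent $\mathbb F_4$ by $\{0,1,\omega,\bar\omega\}\subset O$. We have
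$$\Pi^2=-2,\qquad \Pi\alpha=\bar\alpha\Pi\quad(\alpha\in K_2),\qquad \theta=\bar\omega-\omega\equiv1\pmod{2O},\qquad\theta^2=-3.$$
Thus $D_2=K_2\oplus K_2\Pi$ is a division algebra with valuation ring $\Delta=O\oplus O\Pi$. The $\Delta$-lattices in $D_2$ are the sets $\Pi^r\Delta=\Delta\Pi^r$, $r\in\mathbb Z$. Also,
$$i=\tfrac13(\theta+\Pi\theta)=\tfrac13\theta(1-\Pi)\equiv1+\Pi\pmod{2\Delta}.\tag{3}$$

Write a pure quaternion as $w=\Pi\beta+\mu\theta$, with $\beta\in K_2$ and $\mu\in\mathbb Q_2$. This gives coordinates $(\alpha,\beta,q;\mu)$ on
$$W\otimes\mathbb Q_2=W'\oplus\mathbb Q_2,\qquad W'=K_2\oplus K_2\oplus D_2.$$
We regard $W'$ as a left $K_2$-space.

The coefficient of $i$ in $w$ is $w_1=\mu+\theta(\bar\beta-\beta)/3$, and $iwi^{-1}=-w+2w_1i$. By (3), the generators $x$ and $i$ of $H$ act as follows:
$$x(\alpha,\beta,q;\mu)=(\omega\alpha,\omega\beta,\omega q;\mu),$$
$$i(\alpha,\beta,q;\mu)=\Big(\alpha,\ \frac{-\beta-2\bar\beta+2\theta\mu}3,\ \frac{\theta(1-\Pi)q}3;\ -\frac\mu3+\frac{2\theta(\bar\beta-\beta)}9\Big).\tag{4}$$

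All lattices below have full rank. Define an antilinear map on $W'$ by
$$\varphi(\alpha,\beta,q)=(0,2\bar\beta,\Pi q).$$

**Lemma 9.** *The $H$-invariant $\mathbb Z_2$-lattices in $W\otimes\mathbb Q_2$ are exactly the sums $M'\oplus2^{m+1}\mathbb Z_2$, where $m\in\mathbb Z$ and $M'$ is an $O$-lattice in $W'$ such that*

* *(i) $(0,2^{m+2},0)\in M'$;*
* *(ii) $\beta\in2^mO$ for every $(\alpha,\beta,q)\in M'$;*
* *(iii) $\varphi M'\subseteq M'$.*

*Such an $M'$ is invariant under $\kappa:(\alpha,\beta,q)\mapsto(0,0,2q)$.*

*Proof.* The idempotent $(1+x+x^2)/3$ shows that the $x$-invariant lattices are the sums of an $O$-lattice $M'$ and some $2^{m+1}\mathbb Z_2$. Such a sum is $i$-invariant exactly when it is invariant under each of the four blocks of (4).

The block $\mathbb Q_2\to\mathbb Q_2$ imposes no condition. The block $\mathbb Q_2\to W'$ gives (i). The block $W'\to\mathbb Q_2$ gives (ii), because $\beta\mapsto\theta(\bar\beta-\beta)$ maps $2^rO$ onto $2^r\mathbb Z_2$. Assume (i) and (ii). Then $M'$ is invariant under $(\alpha,\beta,q)\mapsto(0,4\beta,0)$.

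The remaining block is $\psi-\varphi'/3$, where
$$\psi(\alpha,\beta,q)=(\alpha,-\beta/3,\theta q/3),\qquad \varphi'(\alpha,\beta,q)=(0,2\bar\beta,\theta\Pi q).$$
Here $\psi$ is linear and $\varphi'$ is antilinear. The commutator of the block with multiplication by $\omega$ is thus a unit multiple of $\varphi'$. So invariance under the block is equivalent to invariance under both $\psi$ and $\varphi'$.

Next,
$$\varphi^2(\alpha,\beta,q)=(0,4\beta,-2q),\qquad \varphi'^2(\alpha,\beta,q)=(0,4\beta,-6q).$$
Invariance under either $\varphi$ or $\varphi'$ therefore implies invariance under $\kappa$. It then implies invariance under $\psi$, since $\psi-1$ sends $(\alpha,\beta,q)$ to $(0,-4\beta/3,(\theta-3)q/3)$ and $\theta-3\in2O$. Finally,
$$\varphi'-\varphi=\frac{\theta-1}{2}\,\kappa\varphi=\frac{\theta-1}{2\theta}\,\kappa\varphi',$$
so invariance under $\varphi$ and invariance under $\varphi'$ are equivalent. ∎

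Let $\delta=(a,b,c,\varepsilon;d,e,f)$, where for now $a,b,c$ may be any integers. Put
$$u_1=\big(2^a,\ 2^be,\ (e\bar d+f\Pi)\Pi^c\big),\qquad u_2=\big(0,\ 2^{b+1},\ d\,\Pi^{c+1}\big),$$
$$M_\delta=\big(Ou_1+Ou_2+(0,0,\Pi^{c+2}\Delta)\big)\oplus2^{b+\varepsilon+1}\mathbb Z_2 .\tag{5}$$

**Lemma 10.** *The $H$-invariant lattices in $W\otimes\mathbb Q_2$ are exactly the $M_\delta$ with $\varepsilon\in\{-1,0,1\}$ satisfying (1). Distinct tuples give distinct lattices.*

*Proof.* Let $M'$ be a $\varphi$-invariant $O$-lattice. Its intersection with $D_2$ is a $\Delta$-lattice, say $\Pi^{c+2}\Delta$. Modulo this intersection, $M'$ has an $O$-basis
$$u_1=(2^a,\beta,q_1),\qquad u_2=(0,2^{b+1},q_2).$$
The integers $a,b,c$ are unique. The element $\beta$ is determined exactly modulo $2^{b+1}O$. Once $\beta$ is chosen, $q_1$ and $q_2$ are determined exactly modulo $\Pi^{c+2}\Delta$.

A lattice of this shape is $\varphi$-invariant if and only if it contains $\varphi u_1$ and $\varphi u_2$. Since
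$$\varphi u_2-2u_2=(0,0,(\Pi-2)q_2),$$
it contains $\varphi u_2$ exactly when $q_2\in\Pi^{c+1}\Delta$. We may then take $q_2=d\Pi^{c+1}$, for a unique $d\in\mathbb F_4$.

For the lattice to contain $\varphi u_1=(0,2\bar\beta,\Pi q_1)$, we need $\beta\in2^bO$. So we may take $\beta=2^be$, for a unique $e\in\mathbb F_4$. Then
$$\varphi u_1-\bar eu_2=\big(0,0,\Pi(q_1-e\bar d\,\Pi^c)\big).$$
This lies in the lattice exactly when $q_1\equiv(e\bar d+f\Pi)\Pi^c\pmod{\Pi^{c+2}\Delta}$ for some $f\in\mathbb F_4$, which is then unique.

The projection of $M'$ to the second coordinate is $2^{b+1-[e\ne0]}O$. Its intersection with the second coordinate axis is $2^{b+1+[d\ne0]}O$. So conditions (i) and (ii) of Lemma 9 say that
$$b-1+[d\ne0]\le m\le b+1-[e\ne0].$$
With $\varepsilon=m-b$, this is the asserted condition. ∎

**Lemma 11.** *The finite-index submodules of $L_2$ are exactly the $M_\delta$ with $\delta$ admissible. Moreover, $|L_2:M_\delta|=2^{2a+3b+2c+\varepsilon}$.*

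*Proof.* The module $L_2$ is generated by $(1,1,1;0)$. By Lemma 9, its component $L'$ in $W'$ contains $\varphi(1,1,1)=(0,2,\Pi)$ and $\kappa(1,1,1)=(0,0,2)$, and hence contains $(0,0,2\Delta)$. By (ii), its parameter $m$ is at most 0.

So $L_2$ contains $M_{(0,0,0,0;1,1,0)}$. That lattice is invariant and contains the generator, so the two are equal. Explicitly, $(\alpha,\beta,q)\in L'$ if and only if
$$\alpha\in O,\qquad\beta-\alpha\in2O,\qquad q\equiv\alpha+\tfrac12(\beta-\alpha)\Pi\pmod{2\Delta}.$$

Now $M_\delta\subseteq L_2$ if and only if $a,b,c,b+\varepsilon\ge0$ and $u_1,u_2\in L'$. Given these inequalities, the conditions on $u_2$ and $u_1$ become
$$[c=0]\,d=[b=0],\qquad [b=0]\,e=[a=0],\tag{6}$$
$$(e\bar d+f\Pi)\Pi^c\equiv2^a+\tfrac12(2^be-2^a)\Pi\pmod{2\Delta}.\tag{7}$$

If $b=0$, then (6) says $c=0$, $d=1$ and $e=[a=0]$. Then (7) says $f=[a=1]$. This is type (I).

If $b\ge1$, then (6) says that $a\ge1$, and that $d=0$ when $c=0$. The right side of (7) is $\eta\Pi$ modulo $2\Delta$. The cases $c=0$, $c=1$ and $c\ge2$ give types (II), (III) and (IV).

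In all cases $b+\varepsilon\ge0$ is automatic, by (1). The triangular form (5) gives the index $4^{a+b+c}\,2^{b+\varepsilon}$. ∎

**Proof of Theorem 2.** Section 4 and Lemma 11 give the bijection and the covering group, with $N_\delta=L_2/M_\delta$. By (2),
$$\rho(\alpha,\beta,q;\mu)=(\bar\alpha,\bar\beta,q^*;-\mu),\qquad \tau(\alpha,\beta,q;\mu)=(-\alpha,\beta,qi;\mu).$$
Thus $\rho$ replaces $(d,e,f)$ by $(\bar d,\bar e,\bar f)$.

For $\tau$, work modulo $(0,0,\Pi^{c+2}\Delta)$ and use (3). We get $\tau u_2\equiv u_2$ and
$$-\tau u_1+eu_2\equiv\big(2^a,\ 2^be,\ (e\bar d+(f+e\bar d+ed)\Pi)\Pi^c\big).$$
So $\tau$ replaces $f$ by $f+e(d+\bar d)$.

The $V$-orbits are the isomorphism classes of projections. By Theorem 1, they are also the isomorphism classes of graphs, and $\operatorname{Aut}Y/N$ is the preimage in $\operatorname{Aut}X$ of the stabiliser. The table now follows from the description of $\sigma$ and $\tau$ in Section 2. ∎

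## 6. Enumeration

**Proof of Theorem 3.** We show that $Z_g$, for $g\in V$, counts the submodules of $L$ fixed by $g$, and that $Z_V$ counts those fixed by $V$. Each count is a product of local counts.

*The parameters $n$ and $\mathfrak a$.* The parameter $n$ contributes $\zeta^\circ(3s)$, and the ideals $\mathfrak a$ contribute $\zeta_{-3}^\circ(s)$. The self-conjugate ideals are $(r)$ and $(r\theta)$ with $r$ an odd positive integer. They contribute $(1+3^{-s})\zeta^\circ(2s)$.

*The parameter $\mathfrak q$.* For odd $p$ we have $\mathcal H_p\cong\mathrm{Mat}_2(\mathbb Z_p)$. A left ideal of finite index consists of the matrices with rows in some sublattice of $\mathbb Z_p^2$. Its index is the square of the index of that sublattice. So all left ideals together contribute $\zeta^\circ(2s)\zeta^\circ(2s-1)$.

Since $\Pi$ is a unit of $\mathcal H_p$, the elements $\tau,\rho,\sigma$ act on left ideals by right multiplication by $i,\Pi,\Pi i$. These have trace zero and squares $-1,-2,-2$. Each such element $\xi$ is nonscalar modulo $p$, so $\mathbb Z_p^2$ is free of rank one over $\mathbb Z_p[\xi]$. The $\xi$-invariant sublattices thus correspond to the ideals of $\mathbb Z_p[\xi]$. This gives $\zeta^\circ_{-4}(2s)$ for $\tau$, and $\zeta^\circ_{-8}(2s)$ for each of $\rho$ and $\sigma$.

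The elements $i$ and $\Pi$ generate the $\mathbb Z_p$-algebra $\mathcal H_p$. So the $V$-fixed left ideals are the two-sided ideals $p^r\mathcal H_p$, which contribute $\zeta^\circ(4s)$.

*The parameter $\delta$.* A tuple is fixed by $\rho$, by $\sigma$, or by $V$ exactly when $d,e,f\in\mathbb F_2$. For $r\in\{2,4\}$, we therefore sum $t^{2a+3b+2c+\varepsilon}$ over the admissible tuples with $d,e,f\in\mathbb F_r$.

Put $u=1-t^2$ and $v=1-t^3$. Summing over $\varepsilon$ gives the pair $(d,e)$ the weight $1+[d=0]t^{-1}+[e=0]t$. In types (III) and (IV), $f$ is free, and the total weights of the allowed pairs are as follows.

| $a,b$ | $\eta$ | $\sum t^{2a+3b}$ | Type (III) | Type (IV) |
|---|---|---|---|---|
| $a=b=1$ | $1+e$ | $t^5$ | $r-1+t^{-1}$ | $r+t^{-1}$ |
| $a=1,\ b\ge2$ | $1$ | $t^8/v$ | $r-1$ | $0$ |
| $a\ge2,\ b=1$ | $e$ | $t^7/u$ | $2r-1+t^{-1}+rt$ | $r+t^{-1}+rt$ |
| $a,b\ge2$ | $0$ | $t^{10}/(uv)$ | $2r-1+rt^{-1}+rt$ | $r^2+rt^{-1}+rt$ |

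Types (I) to (IV) contribute, respectively,
$$\frac{1+t^3}{u},\qquad\frac{rt^4+rt^5+t^6}{uv},$$
$$\frac{rt^6\big(1+(r-1)t+(r-1)t^3+rt^4+rt^5\big)}{uv},\qquad\frac{rt^8\big(1+rt-t^3+rt^5+r^2t^6\big)}{u^2v}.$$
Their sum is $F_r$.

A tuple is moved by $\tau$ exactly when $e\ne0$ and $d\notin\mathbb F_2$. Then $\varepsilon=0$, $f$ is arbitrary, and the possibilities are:

* $c=1$, $a=1$, $b\ge1$, with two pairs $(d,e)$;
* $c\ge2$, $a=b=1$, with two pairs;
* $a,b,c\ge2$, with six pairs.

These contribute $4\Phi$, so the $\tau$-fixed tuples contribute $F_4-4\Phi$.

*Orbits.* This establishes all the fixed-point counts. The series for each stabiliser follows by inclusion–exclusion and division by the orbit length. Adding the series for the stabilisers $1$ and $\langle\sigma\rangle$ gives
$$\tfrac14(Z_1-Z_\tau-Z_\rho+Z_\sigma)=\tfrac14(Z_1-Z_\tau).$$

*Asymptotics.* Restoring the Euler factors at 2 gives
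$$Z_1=\zeta_{-3}(s)\zeta(2s-1)E(s),\qquad E(s)=P_4(2^{-s})(1-2^{1-2s})\zeta(2s)\zeta(3s).$$
The Dirichlet series $E$ converges absolutely for $\operatorname{Re}s>\frac12$. Since $P_4(\frac12)=\frac{79}{64}$, we have $E(1)=79\pi^2\zeta(3)/768$.

By lattice point counting, $\mathbb Z[\omega]$ has $\lambda B+O(\sqrt B)$ ideals of norm at most $B$, where $\lambda=\pi/(3\sqrt3)$. The coefficients of $\zeta_{-3}(s)\zeta(2s-1)$ up to $B$ therefore sum to
$$\sum_{r\le\sqrt B}r\Big(\frac{\lambda B}{r^2}+O\Big(\frac{\sqrt B}{r}\Big)\Big)=\frac\lambda2B\log B+O(B).$$
Convolving with $E$, we find that the coefficients of $Z_1$ up to $B$ sum to $\frac\lambda2E(1)B\log B+O(B)$.

The series $Z_\tau/\zeta_{-3}$, $Z_\rho$ and $Z_\sigma$ converge absolutely at $s=1$. So the coefficients of $Z_\tau$, $Z_\rho$ and $Z_\sigma$ up to $B$ sum to $O(B)$. The leading constant for $\sum_{\nu\le B}s_\nu$ is thus $\lambda E(1)/8$, as stated. ∎

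**Proof of Corollary 4.** By Theorem 3,
$$\sum_\nu s_\nu\nu^{-s}=\zeta^\circ(3s)\zeta^\circ_{-3}(s)\Big(\tfrac14F_4\big(\zeta^\circ(2s)\zeta^\circ(2s-1)-\zeta^\circ_{-4}(2s)\big)+\Phi\,\zeta^\circ_{-4}(2s)\Big).$$
For odd $r$, the coefficient of $r^{-2s}$ in the inner difference is the sum of the divisors of $r$ minus the number of Gaussian ideals of norm $r$. The latter is at most the number of divisors of $r$. So the coefficient is zero for $r=1$ and positive for $r>1$.

The series $F_4$ has no term $t^1$, and type (I) shows that every other power of $t$ occurs in it. The exponents occurring in $\Phi$ are exactly those in $\Sigma$. This proves the statements about degrees, and shows that $\sum_ms_{2^m}t^m=\Phi$. In particular, $s_{128}=2$.

The semisymmetric tuples of degree 128 have $a=b=c=1$, $\varepsilon=0$ and $d,e\notin\mathbb F_2$. The coordinate $\mu$ contributes $\mathbb Z/2$ to $N$. The $O$-module $L'/M'$ has order $4^3$ and is generated by the images $g_0,g_1,g_2$ of $(1,1,1)$, $(0,2,\Pi)$ and $(0,0,2)$. The vectors $u_2$ and $u_1$ give the relations
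$$dg_2=2g_1,\qquad 2g_0+(e-1)g_1\in Og_2.$$
Since $d$ and $e-1$ are units, $g_0$ generates the module. It is therefore isomorphic to $O/8O\cong(\mathbb Z/8)^2$. ∎

**Remark (the count in [1]).** Let $N$ be an elementary abelian $p$-group with $p$ odd. A semisymmetric cover needs an ideal $\mathfrak q$ of index $p^2$ that is moved by $\tau$. If $\rho$ also moves $\mathfrak q$, minimality forces $\mathfrak a=(1)$ and $n=1$. This gives $s_{p^2}=\frac14\big(p-(\frac{-1}p)\big)$ classes. If $\rho$ fixes $\mathfrak q$, we need $\mathfrak a\ne\bar{\mathfrak a}$. This gives one more minimal class exactly when $(\frac{-2}p)=(\frac{-3}p)=1$, that is, when $p\equiv1,19\pmod{24}$.

## References

1. A. Malnič, D. Marušič, Š. Miklavič, P. Potočnik, *Semisymmetric elementary abelian covers of the Möbius–Kantor graph*, Discrete Math. 307 (2007), 2156–2175; arXiv:math/0510383.
2. Y.-Q. Feng, J.-X. Zhou, *Semisymmetric graphs*, Discrete Math. 308 (2008), 4031–4035.
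3. J.-X. Zhou, Y.-Q. Feng, *Edge-transitive cyclic regular covers of the Möbius–Kantor graph*, European J. Combin. 33 (2012), 139–147.
4. A. Hujdurović, P. Potočnik, G. Verret, *Three local actions in 6-valent arc-transitive graphs*, arXiv:1807.04810.
5. X. Wang, J.-J. Huang, D.-W. Yang, *Cubic edge-transitive graphs of order $\ell p^2$*, arXiv:2610.32351.
6. M. D. E. Conder, J. Ma, *Arc-transitive abelian regular covers of cubic graphs* and *Arc-transitive abelian regular covers of the Heawood graph*, J. Algebra 387 (2013), 215–242 and 243–267.
7. H. Chen, H. Shen, *How to find G-admissible abelian regular coverings of a graph?*, arXiv:1303.3794.
8. A. Malnič, D. Marušič, P. Potočnik, *Elementary abelian covers of graphs*, J. Algebraic Combin. 20 (2004), 71–97.
9. L. Solomon, *Zeta functions and integral representation theory*, Adv. Math. 26 (1977), 306–326.
10. R. M. Guralnick, *Subgroups of prime power index in a simple group*, J. Algebra 81 (1983), 304–311.
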